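\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{pr}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{re}[thm]{\it Remark}
\newtheorem{qu}[thm]{\sc Question}

\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\db}{\bar\partial}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Positive symplectic loops and quadratic pairs}
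\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the space of positive loops in $Sp(2n,\R)$ has the weak
homotopy type of a moduli stack of holomorphic vector bundles with a
quadratic form on $\PP^1$. This determines its components. Lalonde and
McDuff asked whether homotopic positive loops are homotopic through positive
loops. Contrary to what is stated in the literature, the answer is negative
for every $n\ge2$. The positive loops of degree $n$ form two components for
$n\ge3$ and infinitely many for $n=2$, while in each higher degree they form
one. We also compute the integral homology of all spaces of positive loops
in $Sp(4,\R)$. The method applies to symplectic connections of positive
curvature on any closed oriented surface.
\end{abstract}

\section{Introduction}

Give $\R^{2n}=\C^n$ the symplectic form $\omega(u,v)={\rm Im}(\bar u^Tv)$.
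An element $X$ of $\mathfrak{sp}(2n,\R)$ is {\it positive} if
$\omega(u,Xu)>0$ for all $u\ne0$. A smooth loop
$\gamma\colon\R/2\pi\Z\to Sp(2n,\R)$ with $\gamma(0)=1$ is {\it positive} if
$\gamma'\gamma^{-1}$ is everywhere positive. Its {\it degree} is its class in
$\pi_1(Sp(2n,\R))=\pi_1(U(n))=\Z$. The following count is classical, see
\cite{Ek,RS}:

\begin{thm}\label{count}
A positive loop $\gamma$ of degree $k$ satisfies
$$\sum_{0\le t<2\pi}\dim\ker(\gamma(t)-1)=2k\,.$$
In particular $k\ge n$.
\end{thm}

Positive loops are the flows of periodic positive definite quadratic
Hamiltonians with trivial monodromy. Let $\cP_{n,k}$ be the space of those of
degree $k$. Lalonde and McDuff \cite{LM} studied positive paths in connection
with Hofer's geometry. They asked whether the semigroup of positive loops up
to positive homotopy injects into $\pi_1(Sp(2n,\R))$, that is, whether
$\cP_{n,k}$ is connected. An affirmative answer was stated by Slimowitz
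\cite{Sl} for $n\le2$ and by Wang and Zhou \cite{WZ} for all $n$. We know of
no description of the homotopy type of $\cP_{n,k}$ for $n\ge2$.

To give one, let $\Sigma$ be a compact Riemann surface with canonical bundle
$K$. A {\it quadratic pair} (compare \cite{GO}) is a holomorphic vector
bundle $E$ on $\Sigma$ together with a section $\beta\in H^0(S^2E\otimes K)$.
Its {\it radical} is the kernel $N$ of the map of sheaves
$\beta\colon E^*\to E\otimes K$. It is a subbundle of $E^*$. We call the pair
{\it admissible} if every nonzero subbundle of $N$ has negative degree.

Fix a smooth complex bundle $E$ of rank $n$ and degree $k$. Let $\cB$ be the
space of all $(\db,\beta)$ which make $E$ an admissible pair. The complex
gauge group $\cH$ acts on it, and so does the subgroup $\cH_0$ of
transformations trivial at a base point. The homotopy quotient $\cB\hq\cH_0$
is what we mean by the homotopy type of the stack of framed admissible pairs.

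\begin{thm}\label{A}
For $\Sigma=\PP^1$ there is a weak homotopy equivalence
$$\cP_{n,k}\simeq\cB\hq\cH_0\,.$$
\end{thm}

From this we obtain the complete answer to the question of Lalonde and
McDuff:

\begin{thm}\label{B}
For $k>n$ the space $\cP_{n,k}$ is connected. The components of $\cP_{n,n}$
are in bijection with the isomorphism classes of $O(n)$-bundles on $S^2$.
Thus there is one for $n=1$, there are infinitely many for $n=2$, and there
are exactly two for $n\ge3$.
\end{thm}

For $k>n$, and for $n=1$, this agrees with the statements of \cite{Sl,WZ}.
For $k=n\ge2$ it contradicts them. We use neither paper. In view of the
conflict, Section~\ref{minimal} exhibits two positive loops of degree $n$ and
separates them by an elementary argument, which relies only on
Theorem~\ref{count}.

The infinitely many components of $\cP_{2,2}$ are the first case of a
phenomenon which occurs in every degree:

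\begin{thm}\label{C}
For $k\ge2$ there is an isomorphism of graded abelian groups
$$H_*(\cP_{2,k})\cong H_*(\C\PP^{k-2})\oplus
\bigoplus_{a=0}^\infty H_{*-2k+4}(S^2\times S^{2k-3})\,.$$
Moreover, $\cP_{2,2}$ is weakly equivalent to the disjoint union of a point
and countably many copies of $S^2\times S^1$.
\end{thm}

The proof of Theorem~\ref{A} regards a positive loop as a symplectic
connection of positive curvature on the sphere. For flat connections,
Donaldson \cite{Do} and Corlette \cite{Co} obtain a Higgs bundle in the sense
of Hitchin \cite{Hi} by minimizing the energy of a metric. We adapt their
idea by adding the trace of the curvature to the energy. Positivity makes the
new functional strictly convex and coercive, and at its minimum one half of
the Higgs field is holomorphic. The other half can then be scaled to zero,
because only an inequality has to be preserved.

{\it Standing assumptions:}
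Spaces of smooth maps and sections carry the $C^\infty$ topology. Components
are path components. (Co)homology has integer coefficients, and $X\hq G$
means $EG\times_GX$. The Riemann surface $\Sigma$ is compact and connected,
of genus $g$, and $z=x+iy$ is a local coordinate on it.

\section{Preliminaries}

\subsection{Positive connections}

The positive elements form an open convex cone
$C\subset\mathfrak{sp}(2n,\R)$, which is invariant under conjugation. Fix a
Hermitian metric on $E$, and let $(V,\omega)$ be the underlying real
symplectic bundle. For a symplectic connection $\nabla$ on $V$ put
$$R=-F_\nabla(\partial_x,\partial_y)\,.$$
We call $\nabla$ {\it positive} if $R$ is positive at every point. Let
$\cA^+$ be the space of positive connections. We write $\cG$ and $\cK$ for
the symplectic and the unitary gauge group, and $\cG_0$, $\cK_0$ for their
based subgroups. By polar decomposition, the inclusions
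$\cG\supset\cK\subset\cH$ and their based versions are homotopy equivalences.

Let $J$ be an $\omega$-compatible complex structure on $V$. Let $\fp$ be the
bundle of $J$-antilinear elements of $\mathfrak{sp}(V)$. They are symmetric
for the metric $\omega(\cdot,J\cdot)$. In a unitary frame they are the maps
$u\mapsto b\bar u$ with $b=b^T$, so that $\fp$ is the symmetric square of the
complex bundle $(V,J)$. We decompose
$$\nabla=D+\phi\,,\qquad \phi=\beta+\psi\,,\qquad
\beta=b\,dz\,,\qquad\psi=c\,d\bar z\,,$$
where $D$ is unitary and $\phi$ is a $1$-form with values in $\fp$. Since
$\phi_x=b+c$ and $\phi_y=i(b-c)$ act antilinearly, we have
$[\phi_x,\phi_y]=-2i(bb^*-cc^*)$. With $\Theta=iF_D(\partial_x,\partial_y)$
this gives
\begin{equation}\label{curv}
R=i(\Theta+2bb^*-2cc^*)+R_\fp\,,\qquad R_\fp=-(D_x\phi_y-D_y\phi_x)\,.
\end{equation}
From $2b=\phi_x-i\phi_y$ we also get
\begin{equation}\label{holo}
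4D_{\bar z}b=D_x\phi_x+D_y\phi_y+JR_\fp\,.
\end{equation}

\subsection{Loops and connections on the sphere}

The following is a positive version of the radial gauge construction of
Atiyah and Jones \cite{AJ}.

\begin{pr}\label{loops}
For $\Sigma=\PP^1$ there is a weak equivalence $\cA^+\hq\cG_0\simeq\cP_{n,k}$.
\end{pr}

\Proof Write $z=re^{it}$, take $0$ as the base point and fix a frame there.
Given a connection, parallel transport along rays trivializes $V$ over
$\PP^1\setminus\infty$. Transport the frame to $\infty$ along the ray $t=0$
and trivialize $V$ over $\PP^1\setminus0$ in the same way. The two
trivializations are related by $s_0=\gamma(t)s_\infty$, where $\gamma$ is a
based loop of degree $k$. Let $V_\gamma$ be the bundle with this clutching
function.

A connection is thus the same as a triple consisting of a loop $\gamma$, a
framed isomorphism $V_\gamma\cong V$, and a connection on $V_\gamma$ of the
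form $d-a(r,t)\,dt$ in the first chart. Nearby loops give isomorphic bundles,
with isomorphisms depending continuously on the loop. Hence forgetting the
isomorphism is a principal $\cG_0$-bundle, and $\cA^+\hq\cG_0$ is weakly
equivalent to the space of those $(\gamma,a)$ which define a smooth positive
connection.

In the first chart $R=r^{-1}\partial_ra$. In the second chart the connection
form is $\gamma^{-1}(h-a)\gamma\,dt$, where $h=\gamma'\gamma^{-1}$. So $a$
runs from $0$ to $h$ as $r$ runs from $0$ to $\infty$. If the connection is
positive, then so is $\gamma$. For fixed $\gamma$ the possible $a$ form a
convex set. It therefore suffices to find a continuous section of
$(\gamma,a)\mapsto\gamma$ over $\cP_{n,k}$.

Choose a smooth function $f_1(r)$ which equals $r^2$ near $0$, has positive
derivative on $(0,2)$, and equals $1$ for $r\ge2$. Put $f_3(r)=1-f_1(1/r)$.
Let $f_2$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near
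$\infty$. By a partition of unity we find a continuous function
$\epsilon(\gamma)>0$ such that $h-\epsilon i-\epsilon\gamma i\gamma^{-1}$ is
positive. Then
$$a=\epsilon f_1\,i+f_2\,(h-\epsilon i-\epsilon\gamma i\gamma^{-1})
+\epsilon f_3\,\gamma i\gamma^{-1}$$
defines a smooth positive connection, also at $0$ and $\infty$.\qed

\subsection{Metrics on quadratic pairs}

Let $(E,\beta)$ be a quadratic pair. We call a Hermitian metric on $E^*$
{\it adapted} if its curvature is negative on every nonzero vector of
$\ker\beta_p\subset E^*_p$, for all $p\in\Sigma$. Equivalently, the dual
metric on $E$ has $\Theta>0$ on $\ker b^*$. By compactness, this condition is
open in the pair and the metric together.

We need one result on bundles over a compact Riemann surface. A holomorphic
bundle has a metric of negative curvature if and only if all its nonzero
subbundles have negative degree \cite{Ha,Um,CF}. On $\PP^1$ this is immediate
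from the splitting into line bundles.

\begin{pr}\label{metrics}
The adapted metrics form a convex set. It is nonempty if and only if the pair
is admissible.
\end{pr}

\Proof For a local holomorphic section $s$ of $E^*$, the function
$\partial_z\partial_{\bar z}|s|^2$ is $|D_zs|^2$ minus a positive multiple of
the curvature evaluated on $s$. We can prescribe $s(p)$ and make $D_zs(p)=0$.
So a metric is adapted if and only if $\partial_z\partial_{\bar z}|s|^2(p)>0$
whenever $0\ne s(p)\in\ker\beta_p$. These inequalities are linear in the
metric, which proves convexity. Applied to sections of the radical $N$, they
show that an adapted metric restricts to a negatively curved metric on $N$.
The pair is then admissible.

Conversely, let the pair be admissible and let $m_N$ be a negatively curved
metric on $N$. The set $Z$ of points $p$ with $\ker\beta_p\ne N_p$ is finite.
Choose a smooth splitting $E^*=N\oplus Q$ which is holomorphic near $Z$, and
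a metric $m_Q$ on $Q=E^*/N$ which is negatively curved near $Z$. The metric
$m_N\oplus\lambda m_Q$ is negatively curved near $Z$ for all $\lambda>0$. On
vectors of $N$, its curvature exceeds that of $m_N$ by the squared norm of
the second fundamental form, which is $O(1/\lambda)$. So it is adapted for
large $\lambda$.\qed

\section{The holomorphic gauge of a positive connection}

Theorem~\ref{A} follows from Proposition~\ref{loops} and the next result.

\begin{thm}\label{main}
For every $\Sigma$ there are weak equivalences
$$\cA^+\hq\cG\simeq\cB\hq\cH\,,\qquad\cA^+\hq\cG_0\simeq\cB\hq\cH_0\,.$$
\end{thm}

The analysis is contained in the following statement.

\begin{pr}\label{gauge}
For each $\nabla\in\cA^+$ there is a unique smooth compatible complex
structure $J$ for which $\beta$ is holomorphic. It depends continuously on
$\nabla$.
\end{pr}

\Proof By (\ref{holo}) we have to solve
\begin{equation}\label{EL}
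D_x\phi_x+D_y\phi_y+JR_\fp=0\,.
\end{equation}
We do this for more general data: $\nabla$ is any symplectic connection, and
$R\,dx\wedge dy$ is any $\mathfrak{sp}(V)$-valued $2$-form with $R$ positive.
These data form a convex set. Let $J_0$ be the complex structure of $E$. If
$\nabla$ is unitary for $J_0$ and $R$ is a positive multiple of $J_0$, then
$J_0$ is a solution. Below, the index $j$ runs over $x$ and $y$.

{\it Uniqueness and openness.} The operator $S=-JR$ is symmetric and positive
definite for the metric of $J$. Consider
$$\mathcal E(J)=\int_\Sigma\Bigl(\sum_j\tr\phi_j^2+\tr S\Bigr)\,dx\,dy\,,$$
where traces are real. Any other compatible complex structure is joined to
$J$ by a path $J_\tau=e^{\tau\xi}Je^{-\tau\xi}$ with $\xi\in\Gamma(\fp)$. We
may keep $J$ fixed and conjugate the data instead. Then $\dot\phi=D\xi$ and
$\dot D=[\phi,\xi]$, and $\tr S$ becomes $\tr(e^{2\tau\xi}S)$. Hence
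$$\dot{\mathcal E}=-2\int\tr\bigl((D_x\phi_x+D_y\phi_y+JR_\fp)\,\xi\bigr)\,,$$
$$\ddot{\mathcal E}=\int 2|D\xi|^2+2|[\phi,\xi]|^2+4\tr(\xi^2S)\,.$$
So the solutions of (\ref{EL}) are the critical points of $\mathcal E$, and
$\mathcal E$ is strictly convex along each nonconstant path $J_\tau$. There
is thus at most one solution. The linearization of (\ref{EL}) at a solution
is elliptic, self-adjoint and definite. By the implicit function theorem in
H\"older spaces and elliptic regularity, solvability is an open condition on
the data.

{\it A uniform bound.} Let the data range over a compact set, and work in a
fixed finite atlas. Since $\nabla_jJ=2\phi_jJ$, equation (\ref{EL}) reads
\begin{equation}\label{Jeq}
\sum_j\nabla_j^2J=\sum_j(\nabla_jJ)^2J+JRJ^{-1}-R\,,
\end{equation}
and $(\nabla_jJ)^2=4\phi_j^2$. Put $(X,Y)=-\tr(XY)$. This pairing is positive
on $C\times C$. The operator $T=-JJ_0$ is symmetric and positive definite for
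the metric of $J$. Set $u=(J_0,J)=\tr T$ and $y_j=\tr(T\phi_j^2)^{1/2}$. By
(\ref{Jeq}),
$$\Delta u=4\sum_jy_j^2+(J_0,JRJ^{-1})-(J_0,R)
+\sum_j\bigl(2(\nabla_jJ_0,\nabla_jJ)+(\nabla_j^2J_0,J)\bigr)\,.$$
We estimate the terms, with constants independent of $J$.
\begin{itemize}
\item For some $\epsilon>0$ the element $R-\epsilon J_0$ is positive. Hence
$(J_0,JRJ^{-1})\ge\epsilon\tr T^2\ge\epsilon u^2/2n$.
\item For some $c_1$ we have
$|\omega(v,(\nabla_jJ_0)v)|\le c_1\,\omega(v,J_0v)$. This means that
$-J\nabla_jJ_0=T^{1/2}MT^{1/2}$ with $\|M\|\le c_1$. By Cauchy--Schwarz,
$$|2(\nabla_jJ_0,\nabla_jJ)|=4\,|\tr(T^{1/2}MT^{1/2}\phi_j)|
\le4c_1\sqrt u\,y_j\le4y_j^2+c_1^2u\,.$$
\item The remaining terms are bounded by a constant times $u$, as $u\ge2n$.
\end{itemize}
Thus $\Delta u\ge\epsilon u^2/2n-c_2u$. Evaluating at a maximum point bounds
$u$. Therefore $J$ takes its values in a fixed compact set of compatible
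complex structures.

{\it Bounds for the derivatives.} Suppose that $\max|\nabla J|$ tends to
infinity along a sequence of solutions. Rescale around the maximum points so
that the maximum becomes $1$. By (\ref{Jeq}) and interior $W^{2,p}$
estimates, a subsequence converges in $C^1_{\rm loc}$. The limit is a bounded
nonconstant map $J$ from $\C$ to the compatible complex structures on
$\R^{2n}$, with $\Delta J=\sum(\partial_jJ)^2J$. For this map
$\Delta u=4\sum y_j^2$. A bounded subharmonic function on $\C$ is constant.
So $y_j=0$ and $J$ is constant, a contradiction.

Hence $\nabla J$ is uniformly bounded, and (\ref{Jeq}) bounds all higher
derivatives by elliptic regularity. Solvability is therefore a closed
condition, and it holds for all data. The same bounds, together with
uniqueness, give continuous dependence.\qed

\noindent{\it Proof of Theorem~\ref{main}.} From now on we decompose
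connections with respect to $J_0$, and we identify unitary connections with
$\db$-operators on $E$. Consider the spaces
\begin{itemize}
\item $\cZ$ of positive connections $D+\beta+\psi$ with $\beta$ holomorphic;
\item $\cZ_0\subset\cZ$, defined by $\psi=0$; by (\ref{curv}) it consists of
the quadratic pairs with $\Theta+2bb^*>0$;
\item $\cZ_1$ of quadratic pairs for which the fixed metric is adapted.
\end{itemize}
By Proposition~\ref{metrics} we have $\cK$-equivariant inclusions
$$\cA^+\supset\cZ\supset\cZ_0\subset\cZ_1\subset\cB\,.$$
It suffices to show that each of them is a homotopy equivalence.

By Proposition~\ref{gauge}, the map $(\xi,\nabla)\mapsto e^\xi\nabla e^{-\xi}$
is a homeomorphism $\Gamma(\fp)\times\cZ\to\cA^+$. This settles the first
inclusion.

For the second, replace $\psi$ by $\tau\psi$. As $\beta$ is holomorphic,
$R_\fp$ is multiplied by $\tau$. The quadratic form of the curvature becomes
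$$q_\tau(v)=\langle(\Theta+2bb^*)v,v\rangle-2\tau^2|c^*v|^2
+\tau\,\omega(v,R_\fp v)\,.$$
It is concave in $\tau$. For $v\ne0$ it is positive at $\tau=1$, and also at
$\tau=-1$, because $q_{-1}(v)=q_1(iv)$. Hence it is positive for
$0\le\tau\le1$, and $\cZ_0$ is a deformation retract of $\cZ$.

For the third, let $(\db,\beta)\in\cZ_1$. By compactness,
$(\db,\lambda\beta)\in\cZ_0$ for all large $\lambda$. A partition of unity
gives such a $\lambda\ge1$ which is a continuous function on $\cZ_1$. The
homotopy $(\db,(1-\tau+\tau\lambda)\beta)$ preserves both $\cZ_0$ and $\cZ_1$
and ends in $\cZ_0$.

For the last, let $\mathcal Y$ be the space of quadratic pairs with an
adapted metric. Each metric is obtained from the fixed one by a unique
positive self-adjoint gauge transformation. So $\mathcal Y$ is the product of
$\cZ_1$ and the contractible space of metrics. On the other hand,
$\mathcal Y$ is open in the product of $\cB$ and the space of metrics, and
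its fibres over $\cB$ are convex and nonempty. A partition of unity yields a
section of $\mathcal Y\to\cB$, onto which $\mathcal Y$ retracts linearly.
Hence $\cZ_1\to\mathcal Y\to\cB$ is a homotopy equivalence.\qed

\section{Applications}

\subsection{Components}

Theorem~\ref{B} is the case $g=0$ of the following result. Since
$GL(n,\C)$ is connected, framing does not change the set of components.

\begin{thm}\label{comp}
The space $\cA^+\hq\cG$ is empty for $k<n(1-g)$. It is nonempty and connected
for $k>n(1-g)$. For $k=n(1-g)$ its components are in bijection with the
isomorphism classes of topological $O(n)$-bundles on $\Sigma$.
\end{thm}

By Theorem~\ref{main} we have to classify admissible pairs up to isomorphism
and deformation. We fix a square root $\kappa$ of $K$ and put
$\delta=2k+2n(g-1)$. If the radical is zero, then $\det\beta$ has $\delta$
zeros.

\begin{lem}\label{generic}
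Every admissible pair can be deformed to one for which $\det\beta$ is nonzero
and has only simple zeros.
\end{lem}

\Proof Suppose that the radical $N$ has rank $m>0$ and degree $-e$. Then
$e\ge1$, and $e\ge m$ if $g=0$. The form $\beta$ comes from a form $\beta_Q$
on $Q=E^*/N$. Scaling the extension class to zero deforms the pair to one
with $E^*=N\oplus Q$, without changing the radical. By Riemann--Roch,
$$\chi(S^2N^*\otimes K)=(m+1)\bigl(e+m(g-1)/2\bigr)>0\,.$$
So $N$ carries a nonzero $K$-valued form $\sigma$. For $\tau\ne0$ the radical
of $\tau\sigma\oplus\beta_Q$ is a proper subbundle of $N$, and the pair is
still admissible. Repeating this, we reach $N=0$.

Now trivialize $E$ over a small disc around a zero of $\det\beta$, so that
$\beta=b(z)\,dz$. Let $\sigma$ be a small constant symmetric matrix. Near the
boundary of the disc, $f_\tau=(1+\tau\sigma b^{-1})^{1/2}$ is holomorphic and
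satisfies $f_\tau bf_\tau^T=b+\tau\sigma$. Regluing $E$ by $f_\tau$, for
$0\le\tau\le1$, replaces $b$ by $b+\sigma$ on the disc. By Sard's theorem,
$\det(b+\sigma)$ has simple zeros for generic $\sigma$.\qed

\noindent{\it Proof of Theorem~\ref{comp}.} The lemma shows that
$\delta\ge0$ if $\cB$ is nonempty. We will use the following observation
twice. If two pairs with zero radical are related by a smooth isometry, then
they are deformation equivalent. Indeed, the $\db$-operators which make a
given $\beta$ holomorphic form an affine space.

{\it The case $\delta>0$.} Isomorphism classes of rank one pairs $(L,s)$, for
which $s\ne0$ has $\delta$ zeros, form a covering of the symmetric power
$S^\delta\Sigma$. It is the pull-back of the squaring map of the Picard
variety. It is connected, because the Abel--Jacobi map is surjective on
fundamental groups. This settles $n=1$.

Let $n\ge2$, and let $\det\beta$ have simple zeros. Put
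$L=\det E\otimes\kappa^{n-1}$ and
$$(E',\beta')=(L,\det\beta)\oplus(\kappa^{-1},1)^{\oplus(n-1)}\,.$$
Pairs of this shape exist and are all deformation equivalent, by the rank one
case. It remains to find a smooth isometry from $E$ to $E'$.

Near a zero, both pairs have the holomorphic normal form
$\diag(z,1,\dots,1)\,dz$. This gives isometries over small discs. Away from
the zeros, $E\otimes\kappa$ and $E'\otimes\kappa$ are orthogonal bundles with
the same determinant over a space homotopy equivalent to a graph. So there is
an isometry there as well. On the boundary of each disc the two isometries
differ by an automorphism of the normal form. Up to homotopy it is a path
$f\colon[0,1]\to O(n)$ with
$$f(1)=\rho f(0)\rho\,,\qquad\rho=\diag(-1,1,\dots,1)\,.$$

We claim that $f$ is homotopic, among such paths, to a constant diagonal
matrix. After multiplying by $\rho$ if necessary, $f$ lies in $SO(n)$. After
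a homotopy it is a loop based at $1$, and then a loop in $SO(2)$. Paths in
$SO(2)$ satisfying the boundary condition are given by angles $\theta$ with
$\theta(0)+\theta(1)=2\pi l$ for some $l\in\Z$. Such a function deforms
linearly to the constant $\pi l$, which proves the claim. Constant diagonal
orthogonal matrices are isometries of the normal form over the whole disc.
After correcting the isometries on the discs by them, we can patch along
annuli.

{\it The case $\delta=0$.} A pair with zero radical is now an orthogonal
bundle $E^*\otimes\kappa^{-1}$. Every topological type occurs, and two pairs
of the same type are deformation equivalent. By Lemma~\ref{generic} it
remains to extend the topological type to a locally constant function on
$\cB$.

In the notation of the lemma, $0=\delta_Q+2e+2m(g-1)$, where $\delta_Q\ge0$
is the number of zeros of $\det\beta_Q$. For $g\ge1$ this forces $N=0$, and
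we are done. For $g=0$ it forces $e=m$ and $\delta_Q=0$. Twist by
$\kappa^{-1}=\cO(1)$, keeping the notation. Then $N\cong\cO^m$, and $Q$ is an
orthogonal bundle. Let $w$ be the topological type of the orthogonal bundle
$Q\oplus\C^m$.

To see that $w$ is locally constant, identify $Q$ with a smooth complement of
$N$. Let $(\db',\beta')$ be a nearby pair. The form $\beta'$ is nondegenerate
on $Q$ and has the same topological type there. Let $N'$ be the
$\beta'$-orthogonal complement of $Q$, and let $\pi$ be the projection onto
$N'$ along $Q$. The restriction of $\beta'$ to $N'$ is holomorphic for the
operator $\pi\db'$. The holomorphic bundle $(N',\pi\db')$ is close to
$\cO^m$, hence trivial. So $\beta'|_{N'}$ is a constant form. The quotient of
$Q\oplus N'$ by the radical of $\beta'$ is therefore the orthogonal sum of
$Q$ and a trivial orthogonal bundle, and $w$ is unchanged.\qed

\subsection{The homology of positive loops in $Sp(4,\R)$}

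\noindent{\it Proof of Theorem~\ref{C}.} Let $\Sigma=\PP^1$, $n=2$ and
$k\ge2$. Following Atiyah and Bott \cite{AB}, we stratify by the splitting
type. For $d\ge0$ with $d\equiv k\pmod2$, let $\cB_d\subset\cB$ be the locus
where $E$ is isomorphic to
$$E_d=\cO\bigl(\tfrac{k+d}2\bigr)\oplus\cO\bigl(\tfrac{k-d}2\bigr)\,.$$
It is closed in the open set $\cB_{\le d}$. We have
$$S^2E_d\otimes K=\cO(k+d-2)\oplus\cO(k-2)\oplus\cO(k-d-2)\,.$$
Let $s$ be the middle component of $\beta$, and let $U_d$ be the set of
admissible forms on $E_d$. For $d\le k-2$ all forms are admissible. For
$d\ge k$ the last component vanishes, and $\beta$ is admissible exactly when
$s\ne0$.

We first find the codimension of $\cB_d$. Near $E_d$, the space of
$\db$-operators is the product of an open subset of the gauge orbit and a
Kuranishi slice in $H^1(\End E_d)=H^1(\cO(-d))$. Over the slice, the
quadratic pairs are the zeros of a holomorphic map
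$$(\alpha,\beta)\mapsto\alpha\cdot\beta+O(|\alpha|^2)\in H^1(S^2E_d\otimes K)\,,
\qquad\beta\in H^0(S^2E_d\otimes K)\,,$$
and $\cB_d$ is given by $\alpha=0$. For $d\le k-2$ the target is zero. For
$d\ge k$ the derivative in $\alpha$ is multiplication by $2s$,
$$H^1(\cO(-d))\to H^1(\cO(k-d-2))\,.$$
It is surjective, with kernel of dimension $k-2$. So $\cB_d$ is a submanifold
with a complex normal bundle, and there are Gysin sequences for the homotopy
quotients.

We have $\cB_d\hq\cH\simeq U_d\hq\Aut E_d$ and
$\cB_d\hq\cH_0\simeq(GL(2,\C)\times U_d)\hq\Aut E_d$. For $d>0$ the group
$\Aut E_d$ retracts onto the diagonal torus $T\subset U(2)$, which acts on
$s$ through the determinant. This gives the following table.
$$\begin{array}{c|c|c|c}
&\text{complex codimension}&\cB_d\hq\cH&\cB_d\hq\cH_0\\ \hline
d=0&0&BU(2)&\text{point}\\
0<d\le k-2&d-1&BT&S^2\\
d\ge k&k-2&\C\PP^{k-2}\times BS^1&S^2\times S^{2k-3}
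\end{array}$$
For $k=2$ all strata are open, and the theorem follows. Let $k\ge3$.

The spaces $\cB_d\hq\cH$ have only even cohomology, so the Gysin sequences
for $\cH$ are short exact. In each row, the cohomology of $\cB_d\hq\cH$
surjects onto the even cohomology of $\cB_d\hq\cH_0$. We show by induction on
$d$ that the Gysin sequence for $\cH_0$ is short exact, and that every even
class on $\cB_{\le d}\hq\cH_0$ comes from $\cB_{\le d}\hq\cH$.

An even class on $\cB_{<d}\hq\cH_0$ comes from $\cB_{<d}\hq\cH$, so the
connecting map kills it. An odd class has degree $4k-7$ or $4k-5$. Its image
has even degree at least $4k-6$, whereas the even classes supported on a
stratum have degree at most $2k-2<4k-6$. So the connecting map vanishes. The
second assertion follows by comparing the two short exact sequences.

All the groups are free and finitely generated. Dualizing and passing to the
union, we find that $H_*(\cB\hq\cH_0)$ is the direct sum of the shifted
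homologies of the strata. The strata with $d\le k-2$ contribute one copy of
$\Z$ in each of the degrees $0,2,\dots,2k-4$. The stratum with $d=k+2a$
contributes the summand with index $a$.\qed

\section{Loops of minimal degree}\label{minimal}

We now check the disconnectedness of $\cP_{n,n}$ by hand. For $x,y\in\R^n$
put $\Lambda(x+iy)=2x+iy/2$, and let
$$\sigma(t)=e^{it/2}\,\Lambda\,e^{it/2}\,\Lambda^{-1}\,.$$
Let $I$ be the real skew matrix which sends $e_1$ to $e_2$, sends $e_2$ to
$-e_1$, and kills the other basis vectors. It commutes with $i$ and
$\Lambda$.

\begin{pr}
Let $n\ge2$. The loops $\gamma_\nu(t)=e^{\nu tI}\sigma(t)$, $\nu=0,1$, are
positive and have degree $n$. They are not homotopic through positive loops.
\end{pr}

\Proof Deforming $\Lambda$ to $1$ shows that the degree is $n$. The element
$\gamma_\nu'\gamma_\nu^{-1}$ is conjugate to
$X_\nu=\nu I+\frac12(i+\Lambda i\Lambda^{-1})$. Its quadratic form is
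$$\tfrac58|x|^2+\tfrac52|y|^2+2\nu(x_2y_1-x_1y_2)\,.$$
This is positive definite for $0\le\nu\le1$, since $\frac58\cdot\frac52>1$.

Let $\gamma$ be any positive loop of degree $n$. By Theorem~\ref{count},
$\gamma(t)-1$ is invertible for $0<t<2\pi$. Therefore
$$\Phi_\gamma(t)=\frac{\gamma(t)-1}{\sin(t/2)}$$
extends to a path in $GL^+(2n,\R)$ from $2\gamma'(0)\in C$ to
$-2\gamma'(2\pi)\in-C$. It depends continuously on $\gamma$, and $\pm C$ are
convex subsets of $GL^+(2n,\R)$. Join the endpoints of $\Phi_{\gamma_0}$ and
$\Phi_{\gamma_1}$ by the segments $\pm2X_\nu$, $0\le\nu\le1$. If $\gamma_0$
and $\gamma_1$ were positively homotopic, the resulting closed path would be
contractible.

Let $n=2$. Then $I$ is a complex structure on $\R^4$, and the closed path
lies in the corresponding $GL(2,\C)$. In this group $\sigma(t)$ is a real
matrix with determinant $1$ and trace $2-\frac{25}4\sin^2(t/2)$. Hence
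$${\det}_\C(\gamma_\nu(t)-1)
=e^{i\nu t}\bigl(2\cos\nu t-2+\tfrac{25}4\sin^2(t/2)\bigr)\,.$$
It follows that
$${\det}_\C\Phi_{\gamma_0}=\tfrac{25}4\,,\qquad
{\det}_\C\Phi_{\gamma_1}=\tfrac94e^{it}\,,\qquad
{\det}_\C(\pm2X_\nu)=\tfrac{25}4-4\nu^2>0\,.$$
So the closed path generates $\pi_1(GL(2,\C))$, and it is nonzero in
$\pi_1(GL^+(4,\R))=\Z/2$. For $n>2$ the closed path is the direct sum of this
one and a path followed by its inverse. It is again nonzero.\qed

\begin{re}\rm The borderline case of Theorem~\ref{comp} has a known
counterpart for flat connections. A maximal representation of a surface group
in $Sp(2n,\R)$ determines an orthogonal bundle, whose topological type
distinguishes components of the representation variety. For $n=2$ there are
more such types than for larger $n$. See Gothen \cite{Go},
Garc\'\i a-Prada, Gothen and Mundet i Riera \cite{GGM}, and Guichard and
Wienhard \cite{GW}. Our invariant $w$ is modelled on theirs, and $\gamma_1$
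is the analogue of a twisted diagonal representation in \cite{GW}.\end{re}

We have treated only paths which return to the identity. For other endpoints
one expects parabolic structures to appear.

\begin{qu}
Let $A\in Sp(2n,\R)$. Does the space of positive paths from $1$ to $A$ have
the weak homotopy type of a stack of quadratic pairs on $\PP^1$ with a local
condition at one point?
\end{qu}

\end{document}
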